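# Dynamic Nearest Neighbor Search in Negatively Curved Spaces

Claude

*Autonomous unpublished manuscript*

## Abstract

Krauthgamer and Lee (FOCS 2006) showed how to find nearest neighbors, up to additive error $O(\delta)$, in any geodesic, locally doubling, $\delta$-hyperbolic space given by a distance oracle. Their data structure is static, takes $O(n^2)$ space, and answers a query in $O(\log^2 n)$ time. Linear space and logarithmic time have since been achieved in the real hyperbolic space $\mathbb H^d$, by methods that depend on coordinates. For the general class, the bounds from 2006 have remained the best known.

We give a deterministic data structure for the general class with $O(n)$ space and $O(\log n)$ worst-case time per query, insertion and deletion. The query time is optimal, and so is the order of the error. The answers can also be made $(1+\varepsilon)$-approximate, and in CAT$(-1)$ spaces the additive error can be reduced to any $\varepsilon>0$. Our main tool is a *proxy cover*, a constant number of labeled trees that we maintain under a distance function satisfying only a relaxed triangle inequality.

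As applications, we maintain an approximate bichromatic closest pair in $O(\log n)$ time per update, and we reconstruct hyperbolic graphs of bounded degree with an optimal $O(n\log n)$ distance queries.

## 1 Introduction

Krauthgamer and Lee [KL06] initiated the study of algorithms for negatively curved spaces that see their input only through distances. Curvature is measured by the *Gromov product* $(x|y)_o=\frac12\big(d(o,x)+d(o,y)-d(x,y)\big)$. In a tree rooted at $o$, this is the depth at which the paths to $x$ and $y$ separate.

**Definition 1.** A metric space $(X,d)$ is *$\delta$-hyperbolic* if
$$(x|z)_o\ge \min\{(x|y)_o,(y|z)_o\}-\delta\qquad\text{for all }x,y,z,o\in X.$$
For $\delta>0$ and $\lambda\ge2$, we call it *$(\delta,\lambda)$-hyperbolic* if in addition:

- [Geodesic.] Any two points are joined by a path whose length is their distance.
- [Local doubling.] Every ball of radius $r\le2\delta$ can be covered by $\lambda$ balls of radius $r/2$.

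Examples include $\mathbb H^d$, complete simply connected manifolds of pinched negative curvature, and Cayley graphs of hyperbolic groups. Balls in these spaces can grow exponentially, so data structures for doubling metrics [KL04, CG06] do not apply.

For $n$ points in such a space, Krauthgamer and Lee built a static data structure of size $O(n^2)$ that finds a nearest neighbor up to additive error $O(\delta)$ in $\lambda^{O(1)}\log^2n$ time. Later improvements concern $\mathbb H^d$ with points given by coordinates. Park and Vigneron [PV24] obtained linear space, logarithmic query time and additive error $O(\log d)$. Kisfaludi-Bak and van Wordragen [KW24, KW26] obtained dynamic $(1+\varepsilon)$-approximate search in $O_{d,\varepsilon}(\log n)$ time. Both approaches build quadtrees in the half-space model, which a general hyperbolic space does not have.

For the general class, recent papers [PV24, DGL+26] still quote the bounds of [KL06], and we know of no improvement. In doubling metrics, by contrast, Cole and Gottlieb [CG06] achieved linear space and logarithmic query and update time from distances alone. This leaves open whether the same is possible under negative curvature. We show that it is.

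**Definition 2 (Dynamic nearest neighbor data structure).** Such a data structure stores a set $S\subset X$ of $n$ points and supports:

- Insert$(p)$: add $p$ to $S$.
- Delete$(p)$: remove $p$ from $S$.
- Query$(q)$: given any $q\in X$, return a point $p\in S$ with $d(q,p)$ close to $d(q,S)$.

**Theorem 1.** *In every $(\delta,\lambda)$-hyperbolic space there is a deterministic dynamic nearest neighbor data structure with $\lambda^{O(1)}n$ space and $\lambda^{O(1)}\log n$ worst-case time per operation. Its answers satisfy $d(q,p)\le d(q,S)+9\delta$.*

A space is *strongly hyperbolic* if $e^{-(x|z)_o}\le e^{-(x|y)_o}+e^{-(y|z)_o}$ for all $x,y,z,o$. Nica and Špakula [NŠ16] proved that every CAT$(-1)$ space, and in particular $\mathbb H^d$, has this property, and that it implies $(\ln 2)$-hyperbolicity.

**Theorem 2.** *Fix $\varepsilon\in(0,\frac12]$.*

*(a) With $\lambda^{O(1/\varepsilon)}$ in place of $\lambda^{O(1)}$, the answers in Theorem 1 also satisfy $d(q,p)\le(1+\varepsilon)d(q,S)$.*

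*(b) If $X$ is $(1,\lambda)$-hyperbolic and strongly hyperbolic, then with $\varepsilon^{-O(\log\lambda)}$ in place of $\lambda^{O(1)}$ the answers satisfy $d(q,p)\le d(q,S)+\varepsilon\min\{1,d(q,S)\}$.*

The next theorem shows that the $\log n$ query time, the error $\Theta(\delta)$, and the exponential dependence on $1/\varepsilon$ in Theorem 2(a) are all necessary.

**Theorem 3.** *Consider deterministic algorithms that may preprocess $S$ arbitrarily and that learn about $q$ by evaluating its distances to points of $S$.*

*(a) For $n$ a power of two, any fixed additive or multiplicative error requires $\log_2n$ evaluations in some $(1,O(1))$-hyperbolic space.*

*(b) Let $b\ge2$ and $h\ge1$ be integers and let $n=b^h$. In $(\delta,b^{O(1)})$-hyperbolic spaces, additive error below $\delta/9$ requires $n-1$ evaluations. So does any approximation factor below $1+\frac1{h+1}$.*

**Model assumptions.** The parameters $\delta$ and $\lambda$ are known, and a distance is evaluated in $O(1)$ time. Arithmetic, $\exp$, $\ln$ and floor take $O(1)$ time. As in the doubling setting [CG06, LL24], distances to a deleted point remain available until the structure is next rebuilt. This last assumption plays no role when there are no deletions.

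### 1.1 Key Technical Ideas

Rescale so that $\delta=1$. Fix a base point $o$, and write $|x|=d(o,x)$ and $(x|y)=(x|y)_o$. We work with
$$\rho(x,y)=e^{-(x|y)}\big(1-e^{-d(x,y)}\big)=e^{-(|x|+|y|)/2}\cdot2\sinh\frac{d(x,y)}2. \tag{1}$$
This function plays the role of Euclidean distance in the Poincaré ball. Expressions of this form appear in the uniformization of Bonk, Heinonen and Koskela [BHK01], and Bonk and Schramm [BS00] showed that bounded local geometry makes the boundary at infinity doubling. We prove that $\rho$ is doubling on all of $X$, in the following sense.

**Definition 3.** Let $K=6$ and $D\ge1$. A symmetric function $\rho:X\times X\to[0,1]$ that vanishes exactly on the diagonal is a *$D$-doubling quasi-metric* if:

- [Relaxed triangle inequality.] $\rho(x,z)\le K\max\{\rho(x,y),\rho(y,z)\}$.
- [Packing.] For $r>0$ and $t\ge2$, a set whose pairwise $\rho$-distances lie in $[r,tr]$ has at most $t^D$ points.

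Two obstacles prevent us from handing $\rho$ to a known data structure.

- **(C1)** The function $\rho$ need not be a metric. The metric of [BHK01] is an infimum over curves in $X$, which the oracle does not provide.
- **(C2)** By (1), the nearest neighbor of $q$ minimizes $e^{|p|/2}\rho(q,p)$. The weights $e^{|p|/2}$ are unbounded, so there can be serious candidates at $\Omega(n)$ different scales of $\rho$.

We resolve (C2) by covering $\rho$ with trees, where a minimum over all scales becomes a shortest path computation. A *labeled tree* $H$ on a set $P$ is a rooted tree that has the points of $P$ among its leaves and a positive label on every other node. We write $H(x,y)$ for the label of the lowest common ancestor of $x$ and $y$.

**Definition 4 (Proxy cover).** A pair $(x',y')$ of distinct points is a *$\theta$-proxy* for $(x,y)$ if $\rho(x,x')$ and $\rho(y,y')$ are both at most $\frac\theta K\rho(x',y')$. A labeled tree $H$ is *accurate* for $(x,y)$ if $H(x,y)=\rho(x',y')$ for some $\theta$-proxy $(x',y')$. A collection $\mathcal H$ of labeled trees is a *$\theta$-proxy cover* of $P$ if for all distinct $x,y\in P$:

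- [Domination.] Every $H\in\mathcal H$ is accurate for $(x,y)$ or has $H(x,y)\ge\rho(x,y)$.
- [Covering.] Some $H\in\mathcal H$ is accurate for $(x,y)$.

**Theorem 4.** *Let $\rho$ be a $D$-doubling quasi-metric and let $\theta\in(0,\frac12]$. We can deterministically maintain a $\theta$-proxy cover of a growing set $P$ with $\theta^{-O(D)}$ trees, $\theta^{-O(D)}|P|$ space, and $\theta^{-O(D)}\log|P|$ worst-case time per insertion. An insertion changes each tree by $\theta^{-O(D)}$ leaf additions and edge subdivisions. If the point is already in $P$, the insertion only locates its leaves.*

The construction adapts several ideas from doubling metrics. Coloring net points to obtain a tree cover appears in [BFN22], and covers by ultrametrics in [FL22]. La and Le [LL24] made such covers dynamic. They attach a node only to nodes older than itself, prove covering by considering the oldest relevant parent, and then pair up siblings. We use all three of their ideas. To create only $O(1)$ nontrivial net nodes per insertion, we use a version of the rings and obligations of Cole and Gottlieb [CG06].

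Because of (C1), we cannot invoke these results, and we prove everything we need from the relaxed inequality. In place of the centroid-path search of [CG06], we locate a point by descending a balanced tree over an Euler tour. The descent keeps $O(1)$ candidate intervals, and the colored trees tell us which intervals to discard.

### 1.2 Applications

**Bichromatic closest pair.** Dynamic approximation algorithms for this problem are known in doubling metrics [LL24] and in $\mathbb H^d$ [KW26]. We obtain one for all $(\delta,\lambda)$-hyperbolic spaces.

**Theorem 5.** *For two disjoint dynamic sets $S_1,S_2$ with $n$ points in total, we can maintain a pair in $S_1\times S_2$ whose distance approximates $d(S_1,S_2)$. The error, space and update time are as in Theorem 1, or as in either part of Theorem 2.*

**Graph reconstruction.** Here we must find the edges of a hidden connected graph of bounded degree by querying distances. Kannan, Mathieu and Zhou [KMZ18] asked whether a near-linear number of queries suffices. For general bounded-degree graphs, $n^{4/3+o(1)}$ queries suffice in expectation [BuG26]. For bounded treelength, Bastide and Groenland [BG24] used $O(n\log^2n)$ queries, which Kaudan and Nayyeri [KN26] improved to $O(n\log n)$.

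Bounded treelength implies bounded hyperbolicity [CDE+08]. The converse fails, for instance for large balls in a regular tiling of $\mathbb H^2$. We extend the $O(n\log n)$ bound to the larger class. It is optimal already for trees [BG25].

**Theorem 6.** *Given $\Delta\ge2$ and $\delta\ge0$, a connected unweighted $\delta$-hyperbolic graph with $n$ vertices and maximum degree at most $\Delta$ can be reconstructed deterministically with $\Delta^{O(\delta+1)}n\log n$ distance queries and time.*

## 2 Preliminaries

### 2.1 Basic Notation

Throughout this section, $X$ is $(1,\lambda)$-hyperbolic. The triangle inequality gives
$$0\le(x|y)\le\min\{|x|,|y|\},\qquad |(x|y)-(x|z)|\le d(y,z),\qquad d(x,y)\ge|x|-(x|y).$$
Let $m(t)=1-e^{-t}$ and $\psi(t)=2\sinh(t/2)$. The function $m$ is increasing and subadditive. The function $\psi$ is increasing and convex on $[0,\infty)$, with $\psi(0)=0$. In a tree, a node counts as its own ancestor.

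**Lemma 1.** *A subset of $X$ whose pairwise distances lie in $[b,a]$, with $b>0$, has at most $\lambda^{O(1+a+\log(a/b))}$ points.*

*Proof.* Suppose that $N$ unit balls cover a ball of radius $t$. Since $X$ is geodesic, doubling their radii covers the concentric ball of radius $t+1$. That ball is therefore covered by $\lambda N$ unit balls. It follows that our set is covered by $\lambda^{\lceil a\rceil}$ balls of radius $\min\{a,1\}$. After halving the radii $O(1+\log(a/b))$ times, each ball contains at most one point of the set. ∎

### 2.2 The Quasi-Metric

**Lemma 2.** *The function $\rho$ in (1) is an $O(\log\lambda)$-doubling quasi-metric.*

*Proof.* For the relaxed triangle inequality, assume by symmetry that $d(x,y)\ge d(y,z)$. If $d(y,z)\ge1$, hyperbolicity gives
$$\rho(x,z)\le e\max\{e^{-(x|y)},e^{-(y|z)}\}\le\frac e{m(1)}\max\{\rho(x,y),\rho(y,z)\}.$$
Otherwise $(x|z)\ge(x|y)-1$ and $m(d(x,z))\le2m(d(x,y))$, so $\rho(x,z)\le2e\,\rho(x,y)$. Both constants are less than $6$.

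For packing, let $Y$ have at least two points and pairwise $\rho$-distances in $[r,tr]$. Put $h=\ln(1/r)\ge0$. Call $x\in Y$ *deep* if $|x|\ge h+1$, and *shallow* otherwise.

Let $x\ne y$ be deep. From $\rho(x,y)\ge r$ we get $(x|y)\le h$, and hence $d(x,y)\ge2$. Then $\rho(x,y)\ge\frac12e^{-(x|y)}$, so $(x|y)\ge h-\ln(2t)$. Let $\bar x$ be the point at distance $h+1$ from $o$ on a geodesic to $x$, and define $\bar y$ likewise. The triangle inequality gives $(\bar x|\bar y)\le(x|y)$. Since $(\bar x|x)=(\bar y|y)=h+1$, two applications of hyperbolicity give $(\bar x|\bar y)\ge(x|y)-2$. Thus $2\le d(\bar x,\bar y)\le6+2\ln(2t)$. By Lemma 1 there are at most $\lambda^{O(\log t)}$ deep points.

Let $x\ne y$ be shallow. By (1), $\psi(d(x,y))\le et$, so $d(x,y)\le a:=2\ln(et+1)$. The values $|x|$ of shallow points therefore differ by at most $a$. By (1) again, the values $\psi(d(x,y))$ of shallow pairs differ by a factor of at most $te^a$. By convexity of $\psi$, the same holds for the distances $d(x,y)$. Lemma 1 now bounds the number of shallow points by $\lambda^{O(\log t)}$. ∎

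Fix $\gamma\in(0,\frac1{100}]$ and let $T=\ln(1/\gamma)$. Put $\eta=2\gamma$ if $X$ is strongly hyperbolic, and $\eta=1$ otherwise.

**Lemma 3.** *If $x'\ne y$ and $\rho(x,x')\le\gamma^2\rho(x',y)$, then one of the following holds:*

*(i) $d(x,x')\le2\gamma$ and $|\ln\rho(x,y)-\ln\rho(x',y)|\le4\gamma$;*

*(ii) $d(x,y)>T-1$ and $|\ln\rho(x,y)-\ln\rho(x',y)|\le\eta+4\gamma$.*

*Proof.* Let $a=d(x,x')$ and $b=d(x',y)$.

Suppose that $m(a)\le\gamma m(b)$. Then $a\le2\gamma$, so $|(x|y)-(x'|y)|\le2\gamma$. Subadditivity gives $|m(d(x,y))-m(b)|\le m(a)\le\gamma m(b)$. The logarithms of $m(d(x,y))$ and $m(b)$ thus differ by at most $2\gamma$, and (i) follows.

Suppose that $m(a)>\gamma m(b)$. The hypothesis then gives $e^{-(x|x')}<\gamma e^{-(x'|y)}$, that is, $(x|x')>(x'|y)+T$. Hyperbolicity gives $(x|y)\ge(x'|y)-1$. It also gives $(x'|y)\ge\min\{(x|x'),(x|y)\}-1$, where the minimum must be $(x|y)$ because $T>1$. So $|(x|y)-(x'|y)|\le1$.

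In a strongly hyperbolic space we have $|e^{-(x|y)}-e^{-(x'|y)}|\le e^{-(x|x')}<\gamma e^{-(x'|y)}$, which improves this bound to $2\gamma$.

Finally, $|x|,|x'|\ge(x|x')$ implies $b>T$ and $d(x,y)>T-1$. So $m(b)$ and $m(d(x,y))$ both lie in $[1-e\gamma,1]$, and their logarithms differ by at most $4\gamma$. This gives (ii). ∎

Define the nondecreasing function
$$\mathrm{err}(t)=\begin{cases}8\gamma&\text{if }t\le T-2,\\ 8\gamma+2\eta&\text{otherwise.}\end{cases}$$

**Lemma 4.** *If $(x',y')$ is a $\gamma^2$-proxy for $(x,y)$, then $|\ln\rho(x,y)-\ln\rho(x',y')|\le\mathrm{err}(d(x,y))$.*

*Proof.* We have $\rho(x',y')\le K\max\{\rho(x',x),\rho(x,y')\}$ and $K\rho(x',x)<\rho(x',y')$. Hence $\rho(x,y')\ge\rho(x',y')/K$. So Lemma 3 applies to the triples $(x,x',y')$ and $(y,y',x)$, and the total error is at most $8\gamma+2\eta$.

If $d(x,y)\le T-2$, the second application is in case (i). Then $d(x,y')\le T-2+2\gamma<T-1$, so the first is in case (i) too. ∎

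### 2.3 Nearest Neighbors from a Proxy Cover

Let $\mathcal H$ be a $\gamma^2$-proxy cover of $P$. In each $H\in\mathcal H$, give a point $x$ the *depth* $|x|$, and give every other node the depth $-\ln(\text{label})$. The *length* of an edge is the depth of the child minus the depth of the parent, and may be negative. The path between distinct points $x$ and $y$ then has length
$$\ell_H(x,y)=|x|+|y|+2\ln H(x,y).$$

**Lemma 5.** *Let $Q$ be a nonempty set of pairs of distinct points of $P$, and let $t^*$ be the least distance of a pair in $Q$. Suppose that $(x,y)\in Q$ and $H\in\mathcal H$ minimize $\ell_H(x,y)$, and let $t=d(x,y)$. Then*
$$t\le t^*+4\,\mathrm{err}(t)\qquad\text{and}\qquad t\le e^{2\,\mathrm{err}(t)}\,t^*.$$

*Proof.* Let $f=2\ln\psi$. By (1), $f(d(x,y))=|x|+|y|+2\ln\rho(x,y)$. Domination and Lemma 4 give $\ell_H(x,y)\ge f(t)-2\,\mathrm{err}(t)$. Covering, applied to a closest pair of $Q$, shows that the minimum is at most $f(t^*)+2\,\mathrm{err}(t^*)$. Hence $f(t)-f(t^*)\le4\,\mathrm{err}(t)$. Both claims follow from $f'(s)=\coth(s/2)\ge\max\{1,2/s\}$. ∎

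We use the top trees of Alstrup, Holm, de Lichtenberg and Thorup [AHLT05]. A *cluster* is a connected set of edges with at most two *boundary vertices*. These are its vertices that meet an edge outside the cluster or that have been *exposed* by the user. A top tree is a binary hierarchy of clusters. Its root is the whole tree, its leaves are single edges, and sibling clusters share exactly one vertex. On $N$ edges it takes $O(N)$ space. Adding an edge, removing an edge, or exposing a vertex takes $O(\log N)$ worst-case time and recomputes $O(\log N)$ clusters.

*Proof of Theorems 1 and 2.* Let $P$ be the set of points inserted so far and let $o$ be the first of them. Call the points of $S$ *live*. We maintain a $\gamma^2$-proxy cover of $P$ by Lemma 2 and Theorem 4, and we keep a top tree for each $H\in\mathcal H$.

A cluster stores the length of the path between its boundary vertices. For each boundary vertex, it also stores the live point in the cluster that minimizes the path length from that vertex, together with this length. A path between two sibling clusters passes through their shared vertex. So these values are computed in $O(1)$ time per cluster, whatever the signs of the lengths.

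A deletion marks the point as not live and refreshes its leaf edge in every tree. An insertion applies Theorem 4 and marks the point as live. To answer a query $q$, we insert it without marking it. If it is already live, we return it. Otherwise we expose $q$ in each tree and return the live $p$ that minimizes $\ell_H(q,p)$ over all $H$. We record the memory writes made by the query and undo them afterwards. Each operation takes $\gamma^{-O(\log\lambda)}\log|P|$ time.

To keep $|P|=O(n)$, we use global rebuilding [Ove83]. A phase that starts with $n_0$ live points opens a second copy of the structure, with its own base point. Each update is applied to both copies, and also copies four missing live points into the second. After at most $\lceil n_0/4\rceil$ updates, the second copy contains all live points. It then replaces the first, whose memory is released gradually, and a new phase starts. Both copies always hold $O(n)$ points.

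It remains to choose $\gamma$ and apply Lemma 5 with $Q=\{q\}\times S$.

- For Theorem 1, take $\gamma=1/100$. Then $4\,\mathrm{err}(t)\le8+32\gamma<9$. This bound also holds for every smaller $\gamma$.
- For Theorem 2(a), take $T=11+9/\varepsilon$. If $t\le T-2$, then $t\le e^{16\gamma}t^*\le(1+\varepsilon)t^*$. Otherwise $t^*\ge t-9>9/\varepsilon$, so $t\le t^*+9\le(1+\varepsilon)t^*$. Here $\gamma^{-O(\log\lambda)}=\lambda^{O(1/\varepsilon)}$.
- For Theorem 2(b), take $\gamma=\varepsilon/100$. Then $\mathrm{err}(t)\le12\gamma$, so $t\le t^*+\varepsilon$ and $t\le(1+\varepsilon)t^*$. ∎

## 3 Proxy Cover: Dynamic Construction

In this section and the next, $\rho$ is any $D$-doubling quasi-metric, and all distances refer to $\rho$. Put
$$R=K^{14}/\theta^2,\qquad B=\lceil(K^4R)^D\rceil=\theta^{-O(D)},\qquad r_i=\sigma R^{-i}\quad(i=0,1,2,\dots).$$
We run the construction twice, with $\sigma=1$ and with $\sigma=\sqrt R$.

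A *node* is a pair $(x,i)$ of a point and a *level*, and larger levels are *deeper*. Distances between nodes are those between their points. A node $v$ of level $i$ is *near* a point $q$ if $\rho(q,v)\le K^4r_i$.

**Definition 5 (Growing net).** A growing net is a set of nodes that are born in sequence and never removed, subject to the following conditions.

- [Packing.] Distinct nodes of level $i$ are more than $r_i$ apart.
- [Covering.] A node of level $i\ge1$ is born with a *birth parent*, an older node of level $i-1$ within distance $K^2r_{i-1}$.
- [Tails.] The first point $o$ creates the *tail* $(o,0),(o,1),\dots$. Each later point $q$ creates at most two *extra* nodes, followed by a tail $(q,j+1),(q,j+2),\dots$ for some $j\ge0$. At that time no other node deeper than $j$ is near $q$. Each tail node except the first has its predecessor in the tail as birth parent.

Since $r_0\ge1$, the *root* $(o,0)$ is the only node of level $0$. The next lemma is proved in Section 4.

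**Lemma 6.** *A growing net can be maintained, in the representation of Section 3.2, with $B^{O(1)}|P|$ space and $B^{O(1)}\log|P|$ worst-case time per insertion. An insertion of a point already in $P$ is detected within the same time.*

### 3.1 Colored Trees

We define trees $T_0,T_1,\dots,T_B$ on the nodes of the net. The root has color $1$. Every other node receives a color and a parent in each tree at birth, and these never change.

> **Birth**$(x,i)$:
> 1. Give the node the least positive color not used by an existing node of level $i$ near $x$.
> 2. Its parent in $T_0$ is its birth parent.
> 3. For $c=1,\dots,B$, its parent in $T_c$ is the existing node of level $i-1$ and color $c$ within distance $K^3r_{i-1}$ of $x$, if there is one. Otherwise it is the birth parent.

The nodes of level $i$ near a given point have pairwise distances in $(r_i,K^5r_i]$. There are thus at most $K^{5D}\le B$ of them, and $B$ colors suffice. Two candidates in step 3 would be within $K^4r_{i-1}$ of each other and would have received different colors. So the parent in step 3 is unique.

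Below each tail we place a leaf that represents its point. A leaf has level $\infty$, and we set $r_\infty=0$.

**Lemma 7.** *The following hold in every tree $T_c$.*

*(a) A node of level $i$ has at most $B$ children, and all its descendants are within $K^4r_i$ of it.*

*(b) If a node is near $q$, so are all its ancestors.*

*(c) Tail nodes have color $1$. The parent of each tail node except the first is its predecessor.*

*Proof.* The children of a node of level $i$ are within $K^3r_i$ of it. Their pairwise distances lie in $(r_{i+1},K^4r_i]$, so there are at most $B$ of them.

Suppose that a point is within $K^4r_{i+1}$ of one of these children. It is then within $K\max\{K^4r_{i+1},K^3r_i\}=K^4r_i$ of the parent. By induction this proves (b) and the rest of (a). A leaf is at distance zero from its tail, so both statements extend to leaves.

When the tail of $q$ is born, no other node at its levels is near $q$. This proves (c). ∎

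**Lemma 8.** *Let $U$ be a finite set of nodes of level $i+1$ with pairwise distances at most $K^2r_i$. Then all nodes of $U$ have the same parent in some $T_c$ with $c\ge1$. In particular, any two nodes of one level that are near the same point are siblings in some tree.*

*Proof.* Let $v$ be the oldest node of $U$. Let $a$ be its birth parent, and let $c$ be the color of $a$. Every $u\in U$ is born after $a$ and satisfies
$$\rho(u,a)\le K\max\{\rho(u,v),\rho(v,a)\}\le K^3r_i.$$
So $a$ is the parent of $u$ in $T_c$. The second claim holds because $K^5r_{i+1}\le K^2r_i$. ∎

**Lemma 9.** *If $x,y\in P$ and $\rho(x,y)\le r_i$, then $x$ and $y$ have the same ancestor of level $i$ in some $T_c$ with $c\ge1$.*

*Proof.* Let $U$ consist of the ancestors of level $i+1$ of $x$ and of $y$, taken over all the trees. By Lemma 7(a), each is within $K^4r_{i+1}\le r_i$ of $x$ or of $y$. Any two are therefore joined by three steps of length at most $r_i$, and so are within $K^2r_i$ of each other. The tree $T_c$ given by Lemma 8 has the required property, since $U$ includes the two ancestors in $T_c$. ∎

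### 3.2 Compression

We store only the following *explicit* nodes:

- the leaves, the extra nodes, and the first node of each tail;
- each tail node that has, in some tree, a child other than its successor, together with that successor.

All other nodes are *implicit*. In every tree, an implicit node is the only child of its predecessor, and its successor is its only child. Each run of implicit nodes is stored as a single edge. This preserves siblings and lowest common ancestors of points.

An insertion creates at most three nodes whose parents are not determined by Lemma 7(c), namely the extra nodes and the first tail node. Each has at most $B+1$ parents. So $O(B)$ nodes become explicit per insertion.

Each point keeps its explicit nodes in a balanced search tree ordered by level. We can therefore access any node $(x,i)$ in $O(\log(B|P|))$ time. We make it explicit by subdividing one edge in each tree.

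Suppose that we are given a node $v$ near a point $q$. By Lemma 8, we can list *all* nodes of that level near $q$ by testing $v$ and its siblings in all trees. Call this operation NearList$(q,v)$. For a leaf or an implicit node it returns $\{v\}$. For an explicit node it takes $B^{O(1)}$ time and returns only explicit nodes.

To carry out Birth$(x,i)$, we apply NearList to $x$ and the birth parent. The resulting list contains every candidate for step 3. By Lemma 7(b), the children of the listed nodes in $T_0$ include every node relevant to step 1. We make the chosen parents and their tail successors explicit, and then attach the new node. This takes $B^{O(1)}\log|P|$ time. The remainder of a tail is created as one edge to its leaf.

### 3.3 Dynamic Pairing

Number the children of each node of $T_c$ in order of birth. For each $\sigma$, each $c\ge1$ and all $1\le k<k'\le B$, we maintain a labeled tree $H_{\sigma,c,k,k'}$. It is a copy of the compressed $T_c$ in which nodes of level $i$ have label $K^5r_i$, with one modification.

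> **Pairing.** When a node $a$ of level $i$ receives its $k'$-th child $u'$, let $u$ be its $k$-th child. If $\rho(u,u')\ge K^5r_{i+1}/\theta$, subdivide the edge from $a$ to $u$ by a *pair node* with label $\rho(u,u')$. Attach $u'$ to the pair node instead of to $a$.

The nodes $a$, $u$ and $u'$ are explicit and on consecutive levels. So later subdivisions along tails never touch these edges.

*Proof of Theorem 4.* There are at most $2B^3$ trees. The bounds on time, space and changes follow from Lemma 6 and Section 3.2. It remains to check Definition 4 for distinct $x,y\in P$.

*Domination.* If the lowest common ancestor of $x$ and $y$ is a net node of level $i$, Lemma 7(a) gives $\rho(x,y)\le K^5r_i=H(x,y)$. Otherwise it is a pair node, say with $x$ below $u$ and $y$ below $u'$. Then
$$\rho(x,u),\ \rho(y,u')\le K^4r_{i+1}\le\tfrac\theta K\rho(u,u'),$$
so $H$ is accurate for $(x,y)$.

*Covering.* The scales of the two runs together include all numbers $R^{-j/2}$ with $j\ge0$. Choose $\sigma$ and $i$ with $r_i/\sqrt R<\rho(x,y)\le r_i$. By Lemma 9, $x$ and $y$ have a common ancestor $a$ of level $i$ in some $T_c$. Let $u$ and $u'$ be the children of $a$ above $x$ and $y$. Then
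$$K^7r_{i+1}/\theta=r_i/\sqrt R<\rho(x,y)\le K^2\max\{K^4r_{i+1},\rho(u,u')\}.$$
Hence $\rho(u,u')>K^5r_{i+1}/\theta$, and in particular $u\ne u'$. Let $k<k'$ be the numbers of these two children. In $H_{\sigma,c,k,k'}$, the lowest common ancestor of $x$ and $y$ is their pair node. So this tree is accurate for $(x,y)$. ∎

## 4 Dynamic Net

We now prove Lemma 6. An insertion first finds a deepest node near the new point and then decides which nodes are born.

### 4.1 Locating a Point

We maintain the Euler tour of the compressed $T_0$. It has an entry for a node when the node is first visited, and another after each of its children. Consecutive entries are adjacent in the tree, and each node has at most $B+1$ entries. Adding a leaf or subdividing an edge inserts two entries.

An interval $I$ of the tour is a walk. Its shallowest node $\mathrm{top}(I)$ is therefore an ancestor of all its nodes. We store the tour at the leaves of a 2–3 tree. Each vertex of the 2–3 tree represents an interval $I$, and records $\mathrm{top}(I)$ and the first and last entries of $I$.

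We also store the tour in the structure of Dietz and Sleator [DS87]. It supports insertions into a list, and order comparisons between two entries, in $O(1)$ worst-case time. So we can test in $O(B)$ time whether a given node has an entry in $I$.

> **Locate**$(q)$:
> 1. Let $v$ be the root, and let the list $L$ contain the whole tour.
> 2. While the intervals in $L$ are not single entries:
>    - (a) Replace each interval by its children in the 2–3 tree.
>    - (b) For each $I\in L$, if $\mathrm{top}(I)$ is near $q$ and deeper than $v$, set $v\leftarrow\mathrm{top}(I)$.
>    - (c) Set $A\leftarrow$ NearList$(q,v)$. Discard every interval that has no entry of a node in $A$.
> 3. If $v$ is a leaf, report that $q\in P$ and return $v$.
> 4. For each tail node $(x,i)\in A$, compute the largest $k$ with $\rho(q,x)\le K^4r_k$. Return the deepest among $v$ and these nodes $(x,k)$.

**Lemma 10.** *Locate$(q)$ returns a deepest node near $q$, explicit or implicit, in $B^{O(1)}\log|P|$ time.*

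*Proof.* The intervals in $L$ are disjoint and $|A|\le B$. So at most $B(B+1)$ intervals survive each round. There are $O(\log(B|P|))$ rounds, which gives the time bound.

Let $t$ be a deepest explicit node near $q$, and fix one of its entries. We claim that the interval $I$ containing this entry is never discarded. The node $\mathrm{top}(I)$ is an ancestor of $t$, so it is near $q$ by Lemma 7(b). After step (b), the level of $v$ therefore lies between those of $\mathrm{top}(I)$ and $t$.

Let $a$ be the ancestor of $t$ at the level of $v$ in the uncompressed $T_0$. It is near $q$, so it belongs to $A$ and is explicit. It lies on the path from $\mathrm{top}(I)$ to $t$, so the walk $I$ visits it. This proves the claim.

In the last round $\mathrm{top}(I)=t$, so $v$ ends at the level of $t$. A leaf is near $q$ exactly when it represents $q$, which justifies step 3.

Now let $q\notin P$, and suppose that a node $u$ near $q$ is deeper than $v$. Its ancestor $a$ at the level of $v$ belongs to $A$. All nodes below $a$ on the path to $u$ are near $q$ and deeper than $t$, so they are implicit. Thus $a$ and $u$ lie on the same tail, and step 4 finds a node at least as deep as $u$. ∎

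### 4.2 Insertion

A new point may need a new parent, which may need a new parent in turn, and so on through many levels. We prevent this as one prevents long carries in a redundant binary counter.

Each node $v$ of level $i\ge1$ has a *guard* $g(v)$ of level $i-1$ and a *digit* $s(v)\in\{0,1,2\}$. The root has digit $0$. The birth parent of a node is its first guard. The guard may later change, but this does not affect the trees $T_c$. Tail nodes always have digit $0$ and keep their guards, so implicit nodes need no storage.

The *anchor* of $v$ is the first node in the sequence $v,g(v),g(g(v)),\dots$ whose digit is not $1$. A node is *safe* if its anchor has digit $0$. In particular, a safe node has digit $0$ or $1$.

**Invariant.** Every node $v$ of level $i\ge1$ satisfies $\rho(v,g(v))\le K^{s(v)}r_{i-1}$. If $s(v)=2$, then $g(v)$ is safe.

The only change we ever make to an existing node is to replace the guard of a node with digit $2$ and set its digit to $0$. Consequently, anchors never change and a safe node stays safe. Each node stores its anchor at birth: this is the anchor of its guard if its digit is $1$, and the node itself otherwise.

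> **Cover**$(x,a)$, where $a$ is a safe node of level $i$ near $x$:
> 1. If NearList$(x,a)$ contains a node within $r_i$ of $x$, return it.
> 2. Otherwise create the extra node $(x,i)$ with guard $g(a)$ and digit $s(a)+1$, and return it.
>
> **NetInsert**$(q)$:
> 1. Set $u\leftarrow$ Locate$(q)$. Stop if $q\in P$. Let $j$ be the level of $u$.
> 2. If $u$ is not safe, let $b$ be its anchor and $x$ the point of $b$. Set $g(b)\leftarrow$ Cover$(x,g(b))$ and $s(b)\leftarrow0$.
> 3. Set $a\leftarrow$ Cover$(q,u)$.
> 4. Create the tail $(q,j+1),(q,j+2),\dots$ with digits $0$. The guard of its first node is $a$.

**Lemma 11.** *Cover$(x,a)$ returns a node of level $i$ within $r_i$ of $x$. It preserves the invariant and the packing and covering conditions of Definition 5.*

*Proof.* Suppose that a node is created. Then $i\ge1$, because the root is within $r_0$ of every point. NearList found no node within $r_i$ of $x$, so packing is preserved. Since $R\ge K^4$,
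$$\rho(x,g(a))\le K\max\{K^4r_i,\,K^{s(a)}r_{i-1}\}=K^{s(a)+1}r_{i-1}.$$
As $a$ is safe, the new digit is at most $2$, so covering holds as well. If the new digit is $2$, then $s(a)=1$. In that case $a$ and $g(a)$ have the same anchor, so $g(a)$ is safe. ∎

*Proof of Lemma 6.* In step 2 of NetInsert, the node $b$ has digit $2$. By the invariant, $g(b)$ is safe and near $x$, so the call to Cover is valid. By Lemma 11, the new guard is close enough for digit $0$. The anchor of $u$ is still $b$, so $u$ is now safe and the call in step 3 is valid.

These two calls create at most two extra nodes, both of level at most $j$. By the choice of $u$, no existing node deeper than $j$ is near $q$. So the new tail satisfies the packing and tail conditions. Its first node is within $r_j$ of its guard $a$, and the invariant is preserved.

Lemmas 7 and 8 depend only on the births made so far, so NearList is correct throughout the insertion. The insertion consists of one call to Locate, $O(1)$ births and calls to NearList, and $O(B)$ insertions into the Euler tour. The time and space bounds follow from Section 3.2 and Lemma 10. ∎

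## 5 Lower Bounds

*Proof of Theorem 3.* (a) Let $X$ be a complete binary tree with edges of length $L>1$, and let $S$ be its set of $n$ leaves. The query lies on a leaf edge, at distance $1$ from the leaf.

An adversary maintains a subtree containing the query, initially the whole tree. When the algorithm evaluates $d(q,p)$ for a leaf $p$ of this subtree, the adversary moves to the child subtree that avoids $p$. Every evaluated distance is then determined by the current subtree.

After fewer than $\log_2n$ evaluations, at least two leaves remain possible. For one of them, the output is at distance at least $2L-1$ from $q$, whereas $d(q,S)=1$. Take $L$ large.

(b) Let $Y$ be the complete $b$-ary tree of height $h$ with unit edges, and let $S$ be its set of leaves. Fix a leaf $p^*$, with root path $v_0,\dots,v_h=p^*$. Form $X_{p^*}$ by adding a new path $u_0,\dots,u_h$ with unit edges. Join $u_i$ to $v_i$ by an edge of length $2$ for $i<h$, and of length $1$ for $i=h$. Regard all edges as intervals, and let $q=u_0$.

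Map the new path onto the root path and collapse each joining edge. This is a $1$-Lipschitz retraction onto $Y$, so the distances within $S$ do not depend on $p^*$. The retraction moves each point by at most $3$, so it decreases distances by at most $6$. Each Gromov product in $X_{p^*}$ thus exceeds its image in $Y$ by an amount in $[-3,6]$. Since $Y$ is $0$-hyperbolic, $X_{p^*}$ is $9$-hyperbolic. Its degrees are at most $b+2$, so it is $(9,b^{O(1)})$-hyperbolic.

We have $d(q,p^*)=h+1$ and $d(q,p)=h+2$ for every other leaf $p$. An algorithm with either stated guarantee must therefore output $p^*$. If the adversary answers $h+2$ to fewer than $n-1$ evaluations, at least two choices of $p^*$ remain. Rescaling gives the claim for every $\delta$. ∎

For $\varepsilon<\frac13$, taking $h=\lceil1/\varepsilon\rceil-2$ shows that a $(1+\varepsilon)$-approximation can require $\lambda^{\Omega(1/\varepsilon)}$ evaluations.

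## 6 Applications

### 6.1 Bichromatic Closest Pair

*Proof of Theorem 5.* We use the structure of Section 2.3 and keep the values for boundary vertices separately for $S_1$ and $S_2$. Each cluster also stores the pair in $S_1\times S_2$, both inside the cluster, with the least path length.

When two clusters are joined, the best pair either lies in one of them or has a path through their shared vertex. So it is found in $O(1)$ time from the stored values. After each update, we take the best pair over the root clusters of all trees. Lemma 5 with $Q=S_1\times S_2$, and the same choices of $\gamma$ as before, gives the error bounds. ∎

### 6.2 Graph Reconstruction

*Proof of Theorem 6.* Regard the edges of the graph as unit intervals. Every point is within $\frac12$ of a vertex, so rounding to vertices changes Gromov products by at most $\frac32$. The resulting geodesic space is therefore $\delta'$-hyperbolic for $\delta'=\delta+3$.

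A ball of radius $r\le2\delta'$ meets $\Delta^{O(\delta')}$ edges. Its intersection with each edge is covered by $O(1)$ balls of radius $r/2$. So the space is $(\delta',\Delta^{O(\delta')})$-hyperbolic.

Insert all vertices into the structure of Theorem 1, which evaluates only distances between vertices. Process each vertex $x$ as follows. Delete $x$. Then repeatedly call Query$(x)$ and delete the answer, stopping when the answer is farther than $1+9\delta'$ from $x$ or the set is empty. By Theorem 1, no neighbor of $x$ remains. So the neighbors of $x$ are exactly the deleted vertices at distance $1$. Reinsert all deleted vertices.

Only $\Delta^{O(\delta')}$ vertices lie within $1+9\delta'$ of $x$. Each vertex thus costs $\Delta^{O(\delta')}$ operations, each taking $\Delta^{O(\delta')}\log n$ time. ∎
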